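\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Unique continuation with variable exponent]{Unique continuation for planar elliptic equations with variable exponent under the sharp Osgood condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35B60; Secondary 35J92, 35B38, 30C65}
\keywords{unique continuation, variable exponent, Osgood condition, stream function, critical points}

\begin{abstract}
We prove the strong unique continuation property for planar elliptic equations with variable exponent, modelled on
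\[
\dv\bigl(|Du|^{p(x)-2}Du\bigr)=0\qquad\text{in }\Omega\subset\R^2 .
\]
The vector field may be merely measurable in $x$ and need not be monotone. The exponent is H\"older continuous and has a concave modulus of continuity $\omega$ with
\[
\int_0^1\frac{dr}{\omega(r)}=\infty .
\]
This admits Lipschitz and log-Lipschitz exponents. A nonconstant solution then vanishes to finite order at every point, has nonzero gradient almost everywhere, and is locally a harmonic function composed with a homeomorphism. For the $p(x)$-Laplacian its critical points are isolated. The condition on $\omega$ is sharp: whenever it fails, some nonzero $p(x)$-harmonic function vanishes on an open set. The proof uses polar coordinates for the solution and its stream function, with a scaling that depends on the size of the solution.
\end{abstract}
\maketitle

\section{Introduction and main results}
This paper concerns quasilinear equations
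\begin{equation}\label{eq}
\dv\A(x,Du)=0\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^2$ is a connected open set and $u$ is real-valued. We ask only that $\A:\Omega\times\R^2\to\R^2$ be a Carath\'eodory vector field with
\begin{equation}\label{growth}
\A(x,\xi)\cdot\xi\ge\nu|\xi|^{p(x)}\qquad\text{and}\qquad|\A(x,\xi)|\le L|\xi|^{p(x)-1},
\end{equation}
where $0<\nu\le L$ and $1<p_-\le p(x)\le p_+<\infty$. The model is the $p(x)$-Laplace equation
\begin{equation}\label{model}
\dv\bigl(|Du|^{p(x)-2}Du\bigr)=0,
\end{equation}
which goes back to Zhikov \cite{Zh}. Solutions are H\"older continuous when $p$ is log-H\"older continuous \cite{FZ,HKLMP}, and those of \eqref{model} have H\"older continuous gradients when $p$ is H\"older continuous \cite{AM,Fan}. Our question is whether a nonconstant solution can be constant on an open set, or vanish to infinite order at a point.

For linear equations in the plane the answer is no, even with measurable coefficients, by the representation theorem of Bers and Nirenberg \cite{BN}; see also \cite{AlM}. For the planar $p$-Laplacian with constant $p$, unique continuation and the isolation of critical points are due to Bojarski and Iwaniec \cite{BI}, Alessandrini \cite{Al} and Manfredi \cite{Man}. The argument of \cite{BI,Man} shows that the complex gradient is quasiregular. These results were extended to anisotropic operators by Alessandrini and Sigalotti \cite{AS}, to Lipschitz weights and drift terms by Guo and Kar \cite{GK}, and recently to zeroth-order terms by Mercuri \cite{Me1,Me2}. Granlund and Marola \cite{GM1,GM2} obtained conditional results. In three or more dimensions unique continuation fails in the class \eqref{growth} already for constant exponents \cite{Mar}.

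Much less is known when $p$ varies. The complex gradient is then no longer quasiregular. If $p=p(x_1)$ is smooth and nonconstant, the function $u(x_1)$ with $u'=2^{1/(p-1)}$ solves \eqref{model}, and its gradient is a nonconstant map with zero Jacobian. Adamowicz and H\"ast\"o \cite{AH} recovered a distortion inequality for a different, homogeneous version of the operator. In \eqref{model} itself, differentiating the exponent produces the drift $\log|Du|\,Dp$, which is unbounded exactly on the set that one wants to control. The closest result for \eqref{model} that we know is the strong minimum principle of Harjulehto, H\"ast\"o, Latvala and Toivanen \cite{HHLT}. It holds in every dimension for exponents slightly rougher than Lipschitz, but it concerns functions of one sign. To our knowledge, unique continuation for \eqref{model} has remained open in the plane even for smooth exponents.

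We settle this problem and determine which moduli of continuity of $p$ are admissible. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. We assume that, for a modulus $\omega$ and some $\alpha\in(0,1]$,
\begin{equation}\label{pmod}
|p(x)-p(y)|\le\min\bigl\{\omega(|x-y|),\,L|x-y|^\alpha\bigr\}\qquad\text{for }x,y\in\Omega .
\end{equation}
The decisive hypothesis is the Osgood condition
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}

\begin{definition}
A function $u\in W^{1,p(\cdot)}_{\rm loc}(\Omega)$ is a weak solution to \eqref{eq} if
\[
\int_\Omega\A(x,Du)\cdot D\varphi\,dx=0\qquad\text{for every }\varphi\in C_0^\infty(\Omega).
\]
A \emph{stream function} of $u$ in a simply connected domain $\Omega'\subset\Omega$ is a function $v\in W^{1,1}_{\rm loc}(\Omega')$ with $Dv=\A(x,Du)^\perp$, where $\xi^\perp=(-\xi_2,\xi_1)$.
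\end{definition}

Both $u$ and $v$ have continuous representatives (Lemma \ref{stream}), and we always use these.

\begin{theorem}\label{T1}
Assume \eqref{growth}, \eqref{pmod} and \eqref{osgood}, and let $u$ be a nonconstant weak solution to \eqref{eq}.
\begin{enumerate}
\item[(i)] For every $x_0\in\Omega$ there exist $C,K,r_0>0$ such that
\[
\int_{B_r(x_0)}|u-u(x_0)|\,dx\ge C^{-1}r^K\qquad\text{for }0<r<r_0 .
\]
\item[(ii)] We have $Du\ne0$ almost everywhere. In particular, every level set of $u$ has measure zero.
\item[(iii)] Let $v$ be a stream function in a simply connected domain $\Omega'\subset\Omega$. Then $u+iv=h\circ\chi$, where $\chi$ is a homeomorphism of $\Omega'$ onto a plane domain and $h$ is holomorphic and nonconstant.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{pmod} and \eqref{osgood}, and let $u$ be a nonconstant weak solution to \eqref{model}. Then the set $\{Du=0\}$ has no accumulation point in $\Omega$.
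\end{theorem}

\begin{theorem}\label{T3}
Let $\omega$ be a modulus for which \eqref{osgood} fails, and let $\theta\in(0,\frac12]$. Then there exist a rectangle $\Omega$, an exponent $p:\Omega\to[2-\theta,2+\theta]$ satisfying \eqref{pmod} with $L=1$ and $\alpha=\frac12$, and a nonnegative weak solution $u\in C^1(\Omega)$ to \eqref{model} that vanishes on a nonempty open set but not identically.
\end{theorem}

Thus, among H\"older continuous exponents with a given modulus $\omega$, unique continuation holds for all solutions if and only if \eqref{osgood} holds.

\begin{remark}
The following moduli, given for small $r$, illustrate the threshold.
\begin{enumerate}
\item The moduli $r$, $r\log\frac1r$ and $r\log\frac1r\log\log\frac1r$ satisfy \eqref{osgood}. For them the H\"older bound in \eqref{pmod} is automatic.
\item The moduli $r(\log\frac1r)^{1+\beta}$ and $r^\beta$, with $0<\beta<1$, do not satisfy \eqref{osgood}.
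\end{enumerate}
Adding dummy variables extends Theorem \ref{T3} to all higher dimensions. We claim no positive result there.
\end{remark}

The main tool is a system of polar coordinates for the pair $(u,v)$. Heuristically, where $|Du|$ has size $e^{-t}$, the exponent can be frozen only over distances $r$ with $t\,\omega(r)\lesssim1$. This assigns a frequency $k(t)$ to each level $t$, and \eqref{osgood} says that a function with slope $k(t)$ at height $t$ cannot blow up over a finite distance. To make this precise we define a level $s(x)$ implicitly by
\[
k(s)^2\bigl(e^{2s}u^2+e^{2(P(x,s)-1)s}v^2\bigr)=1,
\]
where $P(\cdot,s)$ is a mollification of $p$. The level and the associated angle obey a distortion inequality with uniform constants (Lemma \ref{dist}). With one choice of $k$ it shows that the fibres of $u+iv$ are totally disconnected. With a second choice it bounds the order of vanishing.

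Letting the scaling depend on the solution is in the spirit of DiBenedetto's intrinsic geometry \cite{DB}. Stream functions of $p$-harmonic functions were studied in \cite{AL}. The weighted Jacobian estimate of Lemma \ref{circles} is modelled on the proofs of Reshetnyak's theorem by Manfredi and Villamor \cite{MV} and by Onninen and Zhong \cite{OZ}. The passage from (i) to (ii) in Theorem \ref{T1} follows an idea of de Figueiredo and Gossez \cite{FG}.

Section \ref{S2} introduces the frequency and recalls the basic properties of solutions. The polar coordinates are constructed in Section \ref{S3} and applied to level sets in Section \ref{S4}. The three theorems are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}
We identify $\R^2$ with $\mathbb C$ and write $\xi\wedge\zeta=\xi^\perp\cdot\zeta$. With $p'=p/(p-1)$ we set
\[
q\coloneq\min\Bigl\{p_-,\frac{p_+}{p_+-1}\Bigr\}\in(1,2],\qquad\text{so that}\qquad q\le p(x),\,p'(x)\le q' .
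\]
Constants $c$ depend only on $\operatorname{data}=(p_-,p_+,\nu,L,\alpha,\omega)$, while constants $C$ may also depend on the solution and on the point under consideration. Conditions \eqref{growth}, \eqref{pmod} and \eqref{osgood} are in force until Subsection \ref{S53}.

\subsection{The frequency and the regularized exponent}
The function $r\mapsto\int_0^2\omega(r\tau)\,d\tau$ is a modulus of class $C^1(0,\infty)$ that lies between $\omega$ and $4\omega$. Replacing $\omega$ by a multiple of it, we may assume that $\omega\in C^1(0,\infty)$ and $\omega(1)\ge1$. Put
\[
M\coloneq\frac1\alpha\qquad\text{and}\qquad k_0(t)\coloneq t^{1+M}\omega(t^{-M})\quad\text{for }t\ge1 .
\]

\begin{lemma}\label{freq}
For $t\ge1$ we have
\[
k_0(t)\ge t,\qquad1\le\frac{tk_0'(t)}{k_0(t)}\le1+M,\qquad\int_t^\infty\frac{d\tau}{k_0(\tau)^2}\le\frac1{k_0(t)} .
\]
Moreover, $\int_1^\infty d\tau/k_0(\tau)=\infty$.
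\end{lemma}
\begin{proof}
Concavity gives $\omega(r)\ge r$ on $(0,1]$ and $0\le r\omega'(r)\le\omega(r)$, which proves the first two assertions. Hence $k_0(\tau)\ge\tau k_0(t)/t$ for $\tau\ge t$, and the first integral is at most $t/k_0(t)^2\le1/k_0(t)$. The substitution $r=\tau^{-M}$ turns the last integral into $\alpha\int_0^1dr/\omega(r)$.
\end{proof}

Let $\phi$ be a standard mollifier supported in the unit disc. For $t\ge1$ and $\operatorname{dist}(x,\partial\Omega)>t^{-M}$, define the smooth function
\[
P(x,t)\coloneq\int p(x-t^{-M}z)\,\phi(z)\,dz\in[p_-,p_+].
\]

\begin{lemma}\label{moll}
We have
\[
t\,|P(x,t)-p(x)|\le L,\qquad t\,|D_xP(x,t)|\le c\,k_0(t),\qquad t^2|\partial_tP(x,t)|\le c .
\]
\end{lemma}
\begin{proof}
Write $\rho=t^{-M}$, so that $\rho^\alpha=1/t$. The first bound follows from \eqref{pmod}. The other two follow from \eqref{pmod} and the identities
\begin{align*}
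D_xP&=\frac1\rho\int\bigl(p(x-\rho z)-p(x)\bigr)D\phi(z)\,dz,\\
\partial_tP&=\frac Mt\int\bigl(p(x-\rho z)-p(x)\bigr)\dv(z\phi(z))\,dz .\qedhere
\end{align*}
\end{proof}

\subsection{Stream functions and energy lemmas}
We use two known facts about log-H\"older continuous exponents with values in a compact subset of $(1,\infty)$. They apply to both $p$ and $p'$.
\begin{enumerate}
\item[(F1)] Mollifications of a function in $L^{p(\cdot)}_{\rm loc}$ converge to it in $L^{p(\cdot)}_{\rm loc}$, and a Sobolev function with gradient in $L^{p(\cdot)}_{\rm loc}$ belongs to $W^{1,p(\cdot)}_{\rm loc}$; see \cite[Sections 4.6 and 8.2]{DHHR}.
\item[(F2)] Weak solutions to \eqref{eq} under \eqref{growth} are continuous \cite{FZ,HKLMP}.
\end{enumerate}

\begin{lemma}\label{stream}
A weak solution $u$ has a stream function $v$ in every simply connected domain $\Omega'\subset\Omega$. The map $f=(u,v)$ is continuous, and its Jacobian $J\coloneq Du\wedge Dv$ satisfies
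\begin{equation}\label{jac}
J\ge\nu|Du|^{p(x)},\qquad|Dv|\le L|Du|^{p(x)-1} .
\end{equation}
The mollifications $f_j$ of $f$ converge to $f$ locally uniformly, and $Df_j\to Df$ and $\det Df_j\to J$ in $L^1_{\rm loc}(\Omega')$.
\end{lemma}
\begin{proof}
The field $\A(x,Du)^\perp$ is curl-free and belongs to $L^{p'(\cdot)}_{\rm loc}$. It is therefore the gradient of some $v\in W^{1,p'(\cdot)}_{\rm loc}(\Omega')$. Since $J=\A(x,Du)\cdot Du$, we obtain \eqref{jac}, and also $|Dv|\ge\nu|Du|^{p-1}$.

Let $\mathsf Q(x)$ be the positive multiple of a rotation that takes $|Dv|^{p'-2}Dv$ to $(Du)^\perp$, with $\mathsf Q(x)$ the identity where $Du=0$. We have $|Du|\simeq|Dv|^{p'-1}$ and $(Du)^\perp\cdot Dv=J\ge(\nu/L)|Du||Dv|$. So $\mathsf Q$ is bounded and uniformly positive definite. As $(Du)^\perp$ is divergence-free, $v$ solves
\[
\dv\bigl(|Dv|^{p'(x)-2}\mathsf Q(x)Dv\bigr)=0 .
\]
By (F2), both $u$ and $v$ are continuous. The convergence follows from (F1) and H\"older's inequality with exponents $p(\cdot)$ and $p'(\cdot)$.
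\end{proof}

\begin{lemma}\label{cacc}
Let $u$ be a weak solution and $B_{2r}=B_{2r}(x_0)\Subset\Omega$. Then
\[
\int_{B_r}|Du|^{p(x)}\,dx\le c\int_{B_{2r}}\Bigl|\frac{u-u(x_0)}r\Bigr|^{p(x)}dx .
\]
\end{lemma}
\begin{proof}
Let $\eta$ be a cut-off function between $B_r$ and $B_{2r}$. By (F1) we may test with $\eta^{p_+}(u-u(x_0))$. Now use \eqref{growth}, Young's inequality and $(p_+-1)p'(x)\ge p_+$.
\end{proof}

\section{Intrinsic polar coordinates}\label{S3}
Fix a weak solution $u$, a point $x_0\in\Omega$ and a disc $B^*\Subset\Omega$ centred at $x_0$. Let $v$ be a stream function in $B^*$. Subtracting constants, we assume that $f=(u,v)$ vanishes at $x_0$.

For parameters $\varepsilon,\delta\in[0,1]$ define
\begin{gather*}
k(t)\coloneq k_0(t)+\varepsilon e^{\delta t},\\
a(t)\coloneq t+\log k(t),\qquad b(x,t)\coloneq\bigl(P(x,t)-1\bigr)t+\log k(t).
\end{gather*}
Choose $t_0\ge1+M$, independent of $\varepsilon$ and $\delta$, so large that $P$ is defined on $B^*\times[t_0,\infty)$ and satisfies there
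\[
k_0(t)+e^t\le e^{2t}\qquad\text{and}\qquad t|\partial_tP|\le\min\Bigl\{1,\frac{p_--1}2\Bigr\}.
\]
By Lemma \ref{freq}, for $t\ge t_0$,
\begin{equation}\label{kgrowth}
1\le k(t)\le e^{2t},\qquad0\le\frac{k'(t)}{k(t)}\le\max\Bigl\{\delta,\frac{1+M}t\Bigr\}\le1 .
\end{equation}
Together with Lemma \ref{moll}, this gives
\begin{equation}\label{ab}
1\le a'\le2,\qquad\frac{p_--1}2\le\partial_tb\le p_++1,\qquad|D_xb|\le ck .
\end{equation}
Also $c_2t\le a,b\le c_1t$, where $c_1\coloneq p_++2$ and $c_2\coloneq\min\{1,p_--1\}$.

For $x\in B^*$ and $\xi\in\R^2$ with $0<|\xi|<e^{-c_1t_0}$, the expression
\[
e^{2a(t)}\xi_1^2+e^{2b(x,t)}\xi_2^2
\]
is less than $1$ at $t=t_0$, has positive $t$-derivative and tends to infinity. Hence it equals $1$ at exactly one point $t=S(x,\xi)>t_0$. The function $S$ is $C^1$ by the implicit function theorem.

Fix a disc $B\Subset B^*$ centred at $x_0$ such that $|f|<e^{-c_1t_0}$ on $\overline B$. It does not depend on $\varepsilon$ or $\delta$. Let $Z\coloneq\{x\in B:f(x)=0\}$. On $B\setminus Z$ define
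\[
s\coloneq S(x,f),\qquad U\coloneq e^{a(s)}u,\qquad V\coloneq e^{b(x,s)}v,\qquad\Theta\coloneq U\,DV-V\,DU .
\]
The functions $s,U,V$ are continuous and belong to $W^{1,1}_{\rm loc}(B\setminus Z)$. Since $U^2+V^2=1$, the field $\Theta$ is locally the gradient of the angle of $(U,V)$, and
\begin{equation}\label{size}
e^{-c_1s}\le|f|\le2e^{-c_2s}.
\end{equation}
Setting $s=\infty$ on $Z$ thus makes $s:B\to(t_0,\infty]$ continuous. Finally, put
\[
w\coloneq e^s|Du|\qquad\text{and}\qquad G\coloneq\frac{|Ds|+|\Theta|}{k(s)} .
\]

\begin{lemma}\label{dist}
There are positive constants $c,c_3,c_4$ depending only on $\operatorname{data}$ such that, almost everywhere in $B\setminus Z$,
\begin{equation}\label{key}
G^q\le c\bigl(1+w^{p(x)}\bigr)\qquad\text{and}\qquad G^q\le c_3\frac{\Theta\wedge Ds}{k(s)^2}+c_4 .
\end{equation}
\end{lemma}
\begin{proof}
All functions of $t$ are evaluated at $t=s(x)$. Set
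\[
X\coloneq e^aDu,\qquad Y\coloneq e^bDv+VD_xb,\qquad\gamma\coloneq a'U^2+\partial_tb\,V^2 .
\]
By \eqref{ab}, $c^{-1}\le\gamma\le c$. From $U^2+V^2=1$ we get $DU=-V\Theta$ and $DV=U\Theta$. The chain rule therefore gives
\[
X=-a'U\,Ds-V\Theta,\qquad Y=-\partial_tb\,V\,Ds+U\Theta .
\]
Solving this linear system, we find
\begin{equation}\label{polar}
Ds=-\frac{UX+VY}\gamma,\qquad\Theta=\frac{a'UY-\partial_tb\,VX}\gamma,\qquad\Theta\wedge Ds=\frac{X\wedge Y}\gamma .
\end{equation}
Lemma \ref{moll} shows that $e^{-L}\le e^{(P-p)s}\le e^L$. Hence \eqref{jac} and \eqref{ab} yield
\[
|X|=kw,\qquad|Y|\le ck(w^{p-1}+1),\qquad e^{a+b}J=k^2e^{Ps}J\ge\nu e^{-L}k^2w^p .
\]
Thus $G\le c(1+w+w^{p-1})$. The first inequality in \eqref{key} follows because $q\le p$ and $(p-1)q\le p$.

Next, $X\wedge Y=e^{a+b}J+V\,X\wedge D_xb$. By \eqref{polar} and Young's inequality,
\[
\frac{\Theta\wedge Ds}{k^2}\ge c^{-1}w^p-cw\ge(2c)^{-1}w^p-c'
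\]
with $c'=c'(\operatorname{data})$. Combining this with the first inequality in \eqref{key} gives the second.
\end{proof}

\begin{lemma}\label{stokes}
Let $\eta\in C^1_0(B)$, and let $H\in C^1([t_0,\infty))$ vanish for all large arguments. Then
\[
\int_{B\setminus Z}\eta\,H'(s)\,\Theta\wedge Ds\,dx=\int_{B\setminus Z}H(s)\,D\eta\wedge\Theta\,dx .
\]
\end{lemma}
\begin{proof}
Let $f_j=(u_j,v_j)$ be the mollifications of $f$. For large $j$ we have $|f_j|<e^{-c_1t_0}$ on $\overline B$, so we may define $s_j$ and $\Theta_j$ from $f_j$ as above. On $\{f_j\neq0\}$ the field $\Theta_j$ is locally the gradient of a $C^1$ function. By \eqref{size}, $\eta H(s_j)$ is a $C^1$ function with compact support in this set. Hence
\[
\int D\bigl(\eta H(s_j)\bigr)\wedge\Theta_j\,dx=0,
\]
which is the asserted identity for $f_j$.

The formulas \eqref{polar} do not use the equation, so they hold for $f_j$. They show that each integrand is a finite sum of terms $\Psi(x,f_j)g_j$. Here $\Psi(x,\xi)$ is continuous, independent of $j$ and zero for small $|\xi|$, and $g_j$ is $1$, an entry of $Df_j$, or $\det Df_j$. Lemma \ref{stream} allows us to pass to the limit.
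\end{proof}

\section{Level set estimates}\label{S4}
We keep the notation of Section \ref{S3} and write $B_\rho=B_\rho(x_0)$. Let $B'$ be the disc concentric with $B$ of half the radius.

\subsection{The zero set}
In this subsection $\varepsilon=0$, so that $k=k_0$.

\begin{lemma}\label{circles}
Either $f\equiv0$ in $B'$, or $\partial B_\rho\cap Z=\emptyset$ for almost every $\rho$ with $B_\rho\Subset B'$.
\end{lemma}
\begin{proof}
For $T>t_0$ put
\[
\kappa_T(t)\coloneq\min\{1,(T+1-t)_+\},\qquad H(t)\coloneq\int_t^\infty\frac{\kappa_T(\tau)}{k_0(\tau)^2}\,d\tau .
\]
Since $\kappa_T$ is nonincreasing, Lemma \ref{freq} gives $0\le H\le\kappa_T/k_0$. Take $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ in $B'$. We multiply the second inequality in \eqref{key} by $\eta^{q'}\kappa_T(s)$ and apply Lemma \ref{stokes} with $\eta^{q'}$ in place of $\eta$. With all integrals taken over $B\setminus Z$, this yields
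\begin{align*}
\int\eta^{q'}\kappa_T(s)G^q\,dx&\le c_3q'\int\eta^{q'-1}|D\eta|H(s)|\Theta|\,dx+c_4|B|\\
&\le c_3q'\int\eta^{q'-1}|D\eta|\kappa_T(s)G\,dx+c_4|B|\\
&\le\frac12\int\eta^{q'}\kappa_T(s)G^q\,dx+c\int|D\eta|^{q'}dx+c_4|B| .
\end{align*}
The left-hand side is finite by the first inequality in \eqref{key}. Absorbing and letting $T\to\infty$, we obtain $G\in L^q(B'\setminus Z)$. Extend $G$ by zero to $Z$.

Now let
\[
g(x)\coloneq\int_{t_0}^{s(x)}\frac{d\tau}{k_0(\tau)},\qquad g_j\coloneq\min\{g,j\}\quad\text{for }j\in\mathbb N .
\]
By the last assertion of Lemma \ref{freq}, $g:B\to[0,\infty]$ is continuous and $Z=\{g=\infty\}$. Each $g_j$ is constant near $Z$. So $g_j\in W^{1,1}(B')$ with $|Dg_j|\le G$.

Suppose that $f\not\equiv0$ in $B'$. Then $g$ is bounded on some disc in $B'$. Poincar\'e's inequality bounds $\|g_j\|_{L^1(B')}$ uniformly in $j$, whence $g\in L^1(B')$. For almost every $\rho$, all the $g_j$ are absolutely continuous on $\partial B_\rho$, and
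\[
\max_{\partial B_\rho}g_j\le\frac1{2\pi\rho}\int_{\partial B_\rho}g\,d\mathcal H^1+\int_{\partial B_\rho}G\,d\mathcal H^1<\infty .
\]
The bound does not depend on $j$, so such a circle does not meet $Z$.
\end{proof}

\begin{lemma}\label{weak}
If $u$ is nonconstant in $\Omega$, then it is nonconstant in every disc. Consequently, the second alternative of Lemma \ref{circles} holds at every $x_0\in\Omega$.
\end{lemma}
\begin{proof}
Let $O$ be the open set of points near which $u$ is constant, and suppose that $O\ne\emptyset$. Since $\Omega$ is connected and $u$ is nonconstant, $O$ has a boundary point in $\Omega$. The largest disc $B''\subset O$ centred at a point of $O$ close to it has a boundary point $x_0\in\Omega\setminus O$.

Apply Lemma \ref{circles} at $x_0$. On the convex set $B''\cap B$ we have $Du=Dv=0$, so $f=0$ there by continuity at $x_0$. Every small circle about $x_0$ meets this set. Therefore $f\equiv0$ in $B'$, which contradicts $x_0\notin O$.
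\end{proof}

\subsection{Decay of the sublevel sets}
We now choose $\varepsilon$ and $\delta$ positive.

\begin{lemma}\label{decay}
If $u$ is nonconstant, then there exist $r_1,C,\mu>0$ such that
\[
\bigl|\{x\in B_{r_1}:|f(x)|<\lambda\}\bigr|\le C\lambda^\mu\qquad\text{for all }\lambda>0 .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{weak} there is an annulus $\overline{B_{r_2}}\setminus B_{r_1}\subset B$, with $0<r_1<r_2$, on which $f\ne0$. Take $\eta\in C_0^\infty(B_{r_2})$ with $\eta=1$ in $B_{r_1}$. By \eqref{size}, \eqref{kgrowth} and the first inequality in \eqref{key}, there are numbers $t_1>t_0$ and $N$, \emph{independent of $\varepsilon$ and $\delta$}, such that
\[
s\le t_1\ \text{ on the annulus}\qquad\text{and}\qquad\int_{B_{r_2}\setminus B_{r_1}}|D\eta||\Theta|\,dx\le N .
\]
For $\sigma\ge t_1$ define
\[
E_\sigma\coloneq\{x\in B_{r_1}:s(x)>\sigma\}\qquad\text{and}\qquad R(\sigma)\coloneq|E_\sigma|^{1/2}.
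\]

We first derive a recursion for $R$. Let $H\in C^1(\R)$ be nonincreasing, with $H=1$ on $(-\infty,\sigma]$, $H=0$ on $[\sigma+1,\infty)$ and $|H'|\le2$. Since $H'(s)=0$ on the annulus, Lemma \ref{stokes} gives
\begin{equation}\label{flux}
\int_{B_{r_1}\setminus Z}|H'(s)|\,\Theta\wedge Ds\,dx\le N .
\end{equation}
Where $\sigma<s<\sigma+1$ we have $k(\sigma)\le k(s)\le ek(\sigma)$ by \eqref{kgrowth}. There \eqref{key} implies
\begin{equation}\label{band}
k(\sigma)|Ds|\le k(s)^2(1+G^q)\le c_3\,\Theta\wedge Ds+e^2(1+c_4)k(\sigma)^2 .
\end{equation}
The function $1-H(s)$ on $B_{r_1}$, extended by zero, belongs to $W^{1,1}(\R^2)$ and equals $1$ on $E_{\sigma+1}$. Sobolev's inequality gives
\[
R(\sigma+1)\le\int_{B_{r_1}\setminus Z}|H'(s)||Ds|\,dx .
\]
Write $y=k(\sigma)R(\sigma)$, $z=k(\sigma)R(\sigma+1)$ and $c_5=2e^2(1+c_4)$. Multiplying \eqref{band} by $|H'(s)|$, integrating and using \eqref{flux}, we arrive at
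\[
z\le c_3N+c_5(y^2-z^2).
\]
Let $\Lambda\coloneq\max\{1,2c_3N\}$ and $c_0\coloneq1/(6c_5)\le1$. If $z>\Lambda$, then
\[
y^2\ge z^2+3c_0z\ge(z+c_0)^2 .
\]
Hence, for all $\varepsilon,\delta\in[0,1]$ and $\sigma\ge t_1$,
\begin{equation}\label{rec}
k(\sigma)R(\sigma+1)\le\max\bigl\{\Lambda,\ k(\sigma)R(\sigma)-c_0\bigr\}.
\end{equation}

Next we fix the parameters. Choose $\delta\in(0,1]$ with $e^\delta\Lambda\le\Lambda+c_0$, and put
\[
\sigma_j\coloneq\max\Bigl\{t_1,\frac{1+M}\delta\Bigr\}+j\qquad\text{for }j\ge0 .
\]
Then $k(\sigma_{j+1})\le e^\delta k(\sigma_j)$ by \eqref{kgrowth}. Lemma \ref{freq} shows that $\sum_j1/k_0(\sigma_j)=\infty$. By monotone convergence we can therefore choose $\varepsilon\in(0,1]$ with
\begin{equation}\label{eps}
\sum_{j\ge0}\frac{c_0}{k(\sigma_j)}>|B|^{1/2}.
\end{equation}

We claim that
\begin{equation}\label{trap}
k(\sigma_j)R(\sigma_j)\le\Lambda+c_0
\end{equation}
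for all large $j$. If \eqref{trap} failed for every $j$, then \eqref{rec} would give
\[
R(\sigma_{j+1})\le R(\sigma_j)-\frac{c_0}{k(\sigma_j)}\qquad\text{for every }j .
\]
This is impossible by \eqref{eps}, since $0\le R\le|B|^{1/2}$. Once \eqref{trap} holds for some $j$, \eqref{rec} gives $k(\sigma_j)R(\sigma_{j+1})\le\Lambda$. Then $k(\sigma_{j+1})R(\sigma_{j+1})\le e^\delta\Lambda\le\Lambda+c_0$, and the claim follows by induction.

Since $k(t)\ge\varepsilon e^{\delta t}$, we conclude that $|E_{\sigma_j}|\le Ce^{-2\delta\sigma_j}$. By \eqref{size}, the set $\{x\in B_{r_1}:|f(x)|<e^{-c_1\sigma_j}\}$ is contained in $E_{\sigma_j}$. This proves the lemma with $\mu=2\delta/c_1$.
\end{proof}

\section{Proof of the main theorems}\label{S5}
\subsection{Proof of Theorem \ref{T1}}
We prove the assertions in the order (iii), (i), (ii).

\emph{Proof of} (iii). Let $f=(u,v)$ and $x_0\in\Omega'$. By Lemma \ref{weak} there are arbitrarily small $\rho$ with $f(x_0)\notin f(\partial B_\rho)$. Hence every fibre of $f$ is totally disconnected.

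Fix such a $\rho$, and let $W$ be a disc about $f(x_0)$ whose closure misses $f(\partial B_\rho)$. Take $\varphi\in C_0^\infty(W)$ with $\varphi\ge0$, $\int\varphi=1$ and $\varphi(f(x_0))>0$. The integral formula for the Brouwer degree holds for the mollifications $f_j$ and passes to the limit by Lemma \ref{stream}. Thus
\[
\deg(f,B_\rho,\xi)=\int_{B_\rho}\varphi(f)\,J\,dx\qquad\text{for }\xi\in W .
\]
The integral is positive by \eqref{jac} and Lemma \ref{weak}. So $W\subset f(B_\rho)$, and $f$ is open.

By Sto\"ilow's theorem (see \cite{LP}), a continuous open map of a plane domain into $\mathbb C$ with totally disconnected fibres is a homeomorphism followed by a holomorphic function. This proves (iii).

In particular, $u$ and $v$ have no local extrema. For $g\in\{u,v\}$ and almost every $\rho\in(r,2r)$ we therefore have
\[
\osc_{B_r}g\le\osc_{\partial B_\rho}g\le\int_{\partial B_\rho}|Dg|\,d\mathcal H^1 .
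\]
Integrating in $\rho$ gives
\begin{equation}\label{osc}
\osc_{B_r}g\le\frac1r\int_{B_{2r}}|Dg|\,dx .
\end{equation}

\emph{Proof of} (i). Normalize $f(x_0)=0$ and let $r$ be small. Lemma \ref{decay} with $\lambda=2\sup_{B_r}|f|$ gives $\sup_{B_r}|f|\ge C^{-1}r^{2/\mu}$. Write $e_u\coloneq|Du|^{p(x)}$. Since $p,p'\le q'$, \eqref{jac} shows that $|Du|+|Dv|\le c(e_u+e_u^{1/q'})$. For small $r$, \eqref{osc} and H\"older's inequality then yield
\[
C^{-1}r^{1+2/\mu}\le\int_{B_{2r}}\bigl(|Du|+|Dv|\bigr)\,dx\le c\Bigl(\int_{B_{2r}}e_u\,dx\Bigr)^{1/q'} .
\]
Since $|u|\le1$ near $x_0$, Lemma \ref{cacc} gives
\[
\int_{B_{2r}}e_u\,dx\le cr^{-p_+}\int_{B_{4r}}|u|\,dx .
\]
These two estimates prove (i) with $K=p_++q'(1+2/\mu)$.

\emph{Proof of} (ii). Suppose that $x_0$ is a density point of $\{Du=0\}$, and set
\[
m(r)\coloneq\frac1{|B_r|}\int_{B_r}|Du|\,dx,\qquad\vartheta(r)\coloneq\frac{|B_r\cap\{Du\ne0\}|}{|B_r|}.
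\]
By (i) and \eqref{osc}, for small $r$,
\begin{equation}\label{poly}
C^{-1}r^K\le m(r)\le Cr^{-2}.
\end{equation}
Put $\lambda=m(4r)$. Then $|\log\lambda|\le C\log\frac1r$, so \eqref{pmod} shows that $\lambda^{p(x)}$ and $\lambda^{p(x_0)}$ are comparable in $B_{2r}$, uniformly in $r$. Moreover, $\osc_{B_{2r}}u\le cr\lambda$ by \eqref{osc}. Hence Lemma \ref{cacc} gives
\[
\frac1{|B_r|}\int_{B_r}\Bigl(\frac{|Du|}\lambda\Bigr)^{p_-}dx\le1+\frac1{|B_r|}\int_{B_r}\Bigl(\frac{|Du|}\lambda\Bigr)^{p(x)}dx\le C .
\]
By H\"older's inequality, $m(r)\le C\vartheta(r)^{1-1/p_-}m(4r)$. Since $\vartheta(r)\to0$, we have $m(r)\le4^{-K-1}m(4r)$ for all small $r$. Iterating this contradicts \eqref{poly}. So $\{Du=0\}$ has measure zero. The statement on level sets follows, because $Du=0$ almost everywhere on each of them. \qed

\subsection{Proof of Theorem \ref{T2}}
We need two known results.
\begin{enumerate}
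\item[(F3)] Suppose that $p$ and $\varrho$ are H\"older continuous and that $\varrho$ lies between positive constants. Then bounded weak solutions to $\dv(\varrho|Du|^{p(x)-2}Du)=0$ belong to $C^{1,\beta}_{\rm loc}$. The exponent $\beta$ and the local norms are controlled by $\sup|u|$ and by the bounds and H\"older norms of $p$ and $\varrho$ \cite[Theorem 1.1]{Fan}.
\item[(F4)] If $u$ is $p_0$-harmonic in a plane domain, with $p_0\in(1,\infty)$ constant, then $\partial u\coloneq u_{x_1}-iu_{x_2}$ is quasiregular \cite{Man}. So, unless it is constant, its zeros are isolated and have positive winding number.
\end{enumerate}

We work in a disc contained in $\Omega$. By (F3), $f=(u,v)$ is of class $C^1$. By Theorem \ref{T1}(iii), it is locally injective outside a set with no accumulation point in the disc. It therefore suffices to show that $Du(x_0)\neq0$ whenever $f$ is injective near $x_0$. Suppose instead that $Du(x_0)=0$, and normalize $u(x_0)=0$.

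Let $m(r)\coloneq\sup_{B_r}|u|$. Theorem \ref{T1}(i) gives $m(r)\ge C^{-1}r^K$. Hence there are radii $r_j\to0$ with $m(2r_j)\le2^{K+1}m(r_j)$. For $|y|<2$ put
\[
\tilde u_j(y)\coloneq\frac{u(x_0+r_jy)}{m(r_j)},\qquad p_j(y)\coloneq p(x_0+r_jy),\qquad\varrho_j\coloneq\Bigl(\frac{m(r_j)}{r_j}\Bigr)^{p_j-p(x_0)} .
\]
Then $|\tilde u_j|\le2^{K+1}$ and $\dv(\varrho_j|D\tilde u_j|^{p_j-2}D\tilde u_j)=0$. Since $|\log(m(r_j)/r_j)|\le C\log(1/r_j)$, we have $p_j\to p(x_0)$ and $\varrho_j\to1$ in $C^{0,\alpha}$.

By (F3), a subsequence of $(\tilde u_j)$ converges in $C^1_{\rm loc}$ to a $p(x_0)$-harmonic function $\tilde u$. It satisfies $\tilde u(0)=0$, $D\tilde u(0)=0$ and $\max_{|y|\le1}|\tilde u|=1$, so $\partial\tilde u$ is nonconstant. By (F4), $\partial\tilde u$ has no zero and has positive winding number on some circle $|y|=\rho<1$. For large $j$ the same is true of $\partial u$ on the circle
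\[
\Gamma(\tau)=x_0+\rho r_je^{i\tau},\qquad0\le\tau\le2\pi .
\]

On $\Gamma$, the differential $Df$ is complex multiplication by $\partial u$ followed by the positive matrix $\operatorname{diag}(1,|Du|^{p-2})$. Thus $f\circ\Gamma$ is a regular closed $C^1$ curve. Its tangent is homotopic in $\mathbb C\setminus\{0\}$ to $\partial u(\Gamma(\tau))\,ie^{i\tau}$, so its turning number is at least $2$. But for large $j$ the curve is simple, and then its turning number is $\pm1$ by Hopf's theorem on turning tangents. This contradiction completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}\label{S53}
In this subsection $c$ denotes absolute constants. Replacing $\omega$ by $\min\{\omega(r),\sqrt r\}$, which is again a modulus violating \eqref{osgood}, we may assume that $\omega(r)\le\sqrt r$. Put $\ell_i=2^{-i}$ and $\omega_i=\omega(\ell_i)$. Then
\begin{equation}\label{sum}
\sum_{i\ge0}\frac{\ell_i}{\omega_i}\le2\int_0^1\frac{dr}{\omega(r)}<\infty .
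\end{equation}
Let $0<\gamma\le\theta/32$ be a small number, to be fixed below, and set
\[
m_i\coloneq\gamma\,8^i\omega_i,\qquad n_i\coloneq\Bigl\lceil\frac1{\gamma\omega_i}\Bigr\rceil .
\]
By \eqref{sum} we have $\ell_i\le\omega_i\le1$ for large $i$, and then $\gamma4^i\le m_i\le8^i$. So there is $i_0$ such that, for $i\ge i_0$,
\begin{equation}\label{large}
m_i\ge1,\qquad4\log m_i\le m_i\ell_i,\qquad\log m_i\le4^i/16 .
\end{equation}

We first construct the solution. Starting from $0$, place $n_{i_0}$ consecutive intervals of length $2\ell_{i_0}$, then $n_{i_0+1}$ intervals of length $2\ell_{i_0+1}$, and so on. We call these intervals blocks, of generations $i_0,i_0+1,\dots$. Since $n_i\le2/(\gamma\omega_i)$, \eqref{sum} shows that they fill a bounded interval $[0,Y)$.

On a block $[y,y+2\ell_i]$ of generation $i$ define
\[
\zeta(y+\tau)=-\zeta(y+\ell_i+\tau)\coloneq\min\{\log m_i,\ m_i\tau,\ m_i(\ell_i-\tau)\},\qquad0\le\tau\le\ell_i .
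\]
On this block $e^{|\zeta|}\le m_i$ and $|\zeta'|\le m_i$, and $\zeta$ vanishes at the endpoints. The integrals of $e^\zeta$ and $e^{-\zeta}$ over the block are equal. By \eqref{large} they are at least $m_i\ell_i/2=\gamma4^i\omega_i/2$. Put
\[
\varphi(y)\coloneq4^{i_0}+\int_0^ye^\zeta\,d\tau,\qquad\psi(y)\coloneq4^{i_0}+\int_0^ye^{-\zeta}\,d\tau .
\]
Then $\varphi=\psi$ at the endpoints of every block. The function $\varphi$ increases by at least $4^i/2$ over generation $i$. Hence $\varphi\ge4^i/8$ on every block of generation $i$.

Let $\Omega\coloneq(\frac\pi6,\frac\pi3)\times(0,Y+1)$, and define
\[
u(x)\coloneq e^{-\varphi(x_2)}\cos x_1\quad\text{if }x_2<Y,\qquad u(x)\coloneq0\quad\text{if }x_2\ge Y .
\]
With $\vartheta\coloneq\varphi-\psi-\zeta$, a function of $x_2$, we have for $x_2<Y$
\[
Du=-e^{-\varphi}\bigl(\sin x_1,\ e^\zeta\cos x_1\bigr),\qquad e^\vartheta Du=-e^{-\psi}\bigl(e^{-\zeta}\sin x_1,\ \cos x_1\bigr).
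\]
The second field is locally Lipschitz. It is divergence-free because $\psi'=e^{-\zeta}$.

We now choose the exponent so that $|Du|^{p-2}=e^\vartheta$. Let
\[
d\coloneq-\log|Du|=\varphi-\tfrac12\log\bigl(\sin^2x_1+e^{2\zeta}\cos^2x_1\bigr).
\]
Over a block of generation $i$, the bounds above and \eqref{large} give
\[
d\ge4^i/16,\qquad|Dd|\le cm_i,\qquad|\vartheta'|\le2m_i,\qquad|\vartheta|\le2m_i\ell_i .
\]
The last bound holds because $\vartheta$ vanishes at the endpoints of the block. Define
\[
p\coloneq2-\frac\vartheta d\quad\text{if }x_2<Y,\qquad p\coloneq2\quad\text{if }x_2\ge Y .
\]
Then $|Du|^{p-2}=e^\vartheta$ for $x_2<Y$, and $p=2$ on the horizontal segments between blocks. Over a block of generation $i$,
\begin{equation}\label{pblock}
|p-2|\le32\gamma\omega_i\le\theta\qquad\text{and}\qquad|Dp|\le c\,4^{-i}m_i=c\gamma\frac{\omega_i}{\ell_i}.
\end{equation}

Consider two points of $\Omega$ at distance $r$. If they lie over the same block, of generation $i$, then \eqref{pblock} shows that the values of $p$ differ by at most
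\[
c\gamma\,\omega_i\min\{r/\ell_i,1\}\le c\gamma\,\omega(r),
\]
by the concavity and monotonicity of $\omega$. Otherwise, each of the two points either has $p=2$ or lies within distance $r$ of a point over its own block where $p=2$. The values then differ by at most $2c\gamma\,\omega(r)$. Choosing $\gamma$ with $2c\gamma\le1$, we obtain \eqref{pmod} with $L=1$ and $\alpha=\frac12$.

Finally, $u$ and $|Du|$ are at most $e^{-4^i/16}$ over generation $i$. Hence $u\in C^1(\Omega)$, and the field $|Du|^{p-2}Du$ is continuous in $\Omega$. It vanishes for $x_2\ge Y$ and is divergence-free for $x_2<Y$, so it is divergence-free in $\Omega$. Thus $u$ is a weak solution to \eqref{model} that is positive for $x_2<Y$ and zero for $x_2\ge Y$. \qed

\end{document}
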